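\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{center}
{\Large\textbf{Smooth Arbitrage-Free Contract Functions\\[2pt] Are Rigid and Costly}}

\vspace{.2cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A contract function pays each of $m$ experts according to everyone's forecasts and the realized outcome. It is arbitrage-free if no coalition can raise its total payment without risk by misreporting. Neyman and Roughgarden (2021) constructed one family of truthful arbitrage-free contract functions. We classify all such contracts for a binary event and $m\ge10$, assuming that payments are twice continuously differentiable and that lying has at least a quadratic cost. Up to a change of units, each one scores a weighted sum of the reports and adds a linear side bet. Coalitions of four experts already force this form, while coalitions of three do not. It follows that every expert's payment must have a range of order $m^2$, and that the Neyman--Roughgarden contract is asymptotically optimal, including its leading constant. It also follows that budget balance is impossible, and that Brier's rule is the only symmetric scoring rule that can be smoothly protected from arbitrage. The quadratic lower bound and the impossibility of budget balance extend to any number of outcomes for contracts that treat outcomes symmetrically.
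\end{abstract}

\section{Introduction}
Consider a principal who wants to know whether a river will flood and who consults several hydrologists. She can pay each of them with a \emph{strictly proper scoring rule}, under which an honest report uniquely maximizes expected pay. For example, Brier's rule \cite{brier} pays $1-2(y-p)^2$ for the report $p$, where $y=1$ if there is a flood and $y=0$ otherwise.

This works only if the experts act alone. Two experts who believe $10\%$ and $70\%$ earn a total of $0.20$ in a flood and $1.00$ otherwise. By both reporting $40\%$ they earn $0.56$ and $1.36$. They gain in either case, and the principal sees a consensus that does not exist. French \cite{french} noticed this problem. Chun and Shachter \cite{cs} named it \emph{arbitrage} and asked whether it can be removed by letting each payment depend on all of the reports.

Neyman and Roughgarden \cite{nr} showed that it can. Their solution, however, has features that would make a principal hesitate. It is expensive: with $100$ experts, a payment that used to lie in an interval of length $2$ now ranges over an interval of length more than $19{,}600$, with no increase in the incentive to be honest. It is not budget-balanced, so it cannot be run as a wager among the experts. It is tied to Brier's rule. And experts who agree with one another can profit in expectation by lying together. One would like to know whether these are defects of one construction or consequences of preventing arbitrage.

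We show that, among smooth contracts, all four are consequences. For instance, in the example above no smooth arbitrage-free contract with the same incentives has a payment range below $19{,}210$. We obtain these results from a characterization (Theorem~\ref{thm:main}). A contract is a priori a list of $2m$ functions of $m$ variables. We prove that arbitrage-freeness leaves just one convex function of one variable, together with finitely many constants. We do not assume that the contract treats experts symmetrically or that it is built from a fixed scoring rule.

\section{Related Work}
Chun and Shachter \cite{cs} found arbitrage in standard scoring rules, in market scoring rules, and in the budget-balanced mechanisms of Kilgour and Gerchak \cite{kg} and Lambert et al.\ \cite{lambert}. Freeman et al.\ \cite{fppw} gave a strictly proper mechanism that is arbitrage-free when reports are bounded away from $0$ and $1$. The idea of deriving each payment from a convex function of the sum of the reports is theirs. Neyman and Roughgarden \cite{nr} removed the restriction on reports, using a quadratic contract with an additional term that is linear in the other experts' reports. Our theorem is a converse to these two papers: up to weights and units, every smooth solution is assembled from their two ingredients.

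Neyman and Roughgarden also asked about a stronger requirement, freedom from \emph{expected} arbitrage. Edwards \cite{edwards} addresses it with randomized mechanisms that score each expert against a random partner. We study deterministic contracts. (Averaged over the choice of partner, Edwards's payments are those of \cite{kg}, which admit arbitrage \cite[Theorem 4]{cs}.) Chen et al.\ \cite{cdpv} study a different notion of arbitrage, in which a single participant in a wagering mechanism has a riskless bet.

Our result is in the tradition of Savage's characterization of proper scoring rules \cite{savage}. The general method of integrating first-order incentive conditions goes back at least to Laffont and Maskin \cite{lm}. Green and Laffont \cite{gl} and Schummer \cite{schummer} prove rigidity under collusion in other mechanism design settings. Their coalitions need only gain according to the members' actual preferences, whereas ours must not lose under any outcome.

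\section{Preliminaries}
There are $m$ experts and $n$ outcomes, and $\Delta_n$ denotes the set of distributions over the outcomes.

\paragraph{Scoring rules} A scoring rule pays $s(p;j)\in\RR$ for the report $p\in\Delta_n$ when the outcome is $j$. It is \emph{strictly proper} if, for every belief $b$, the expected payment $\sum_jb_js(p;j)$ is uniquely maximized at $p=b$. Brier's rule is $s_{\rm quad}(p;j)=1-\|p-\delta_j\|^2$, where $\delta_j$ is the point mass on $j$. Under this rule, the expected cost of reporting $p$ instead of $b$ is $\|p-b\|^2$.

\paragraph{Contract functions} A contract function $\Pi$ pays expert $k$ the amount $\Pi_k(P;j)$ when the profile of reports is $P=(p_1,\dots,p_m)$ and the outcome is $j$. It is strictly proper if each expert faces a strictly proper scoring rule whatever the others report. It is \emph{$\kappa$-strongly proper} if reporting $p$ instead of one's belief $b$ always costs at least $\kappa\|p-b\|^2$ in expectation. The parameter $\kappa$ sets the scale against which we measure payments.

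We call $\Pi$ \emph{regular} if it is twice continuously differentiable on $(\Delta_n)^m$, including the boundary, and is $\kappa$-strongly proper for some $\kappa>0$. We call it \emph{anonymous} if it is invariant under relabeling the experts, and \emph{outcome-symmetric} if it is invariant under relabeling the outcomes.

A coalition $C\subseteq[m]$ has an \emph{arbitrage} if there are profiles $P,P'$ that agree outside $C$ and satisfy
\[\sum_{k\in C}\Pi_k(P';j)\ge\sum_{k\in C}\Pi_k(P;j)\quad\text{for all }j,\]
with strict inequality for some $j$. The contract is \emph{arbitrage-free} if no coalition has an arbitrage, and \emph{$t$-arbitrage-free} if no coalition of size at most $t$ has one. Strict properness rules out arbitrage by a single expert.

Let $\bar p_{-k}$ be the average report of the experts other than $k$. Neyman and Roughgarden \cite[Theorem 4.1]{nr} proved that
\begin{equation}\label{eq:nr}
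\Pi_k(P;j)=s_{\rm quad}(p_k;j)-(m-1)^2s_{\rm quad}(\bar p_{-k};j)+\alpha\,\bar p_{-k,j}
\end{equation}
is arbitrage-free when $\alpha<0$ or $\alpha\ge2(m-1)^2n$. This contract is regular, with $\kappa=1$. Our question is: \textbf{What other regular arbitrage-free contract functions are there?}

For small coalitions there are many, and they can be built from any scoring rule.

\begin{prop}\label{prop:small}
For each $n$ there is an $n\times n$ matrix $H$ with the following property. For every $m$ and every strictly proper scoring rule $s$, viewed as a map into $\RR^n$, the contract $\Pi_k=s(p_k)-\sum_{i\ne k}Hs(p_i)$ is strictly proper and $(n+1)$-arbitrage-free.
\end{prop}
\begin{proof}
Strict properness is immediate. Choose linearly independent distributions $b_1,\dots,b_n$ with full support, and define $H$ by $b_t^{\mathsf T}H=b_t^{\mathsf T}/t$. A coalition $C$ of size $t+1$ receives $(I-tH)\sum_{k\in C}s(p_k)$, plus a term that it does not control. Its expected total under $b_t$ is therefore independent of its reports. An arbitrage would strictly increase this expectation.
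\end{proof}

Thus, for a binary event, coalitions of three can be stopped with Brier incentives and payments of size $O(m)$. We now show how much changes at size four.

\section{A Characterization of Regular Arbitrage-Free Contract Functions}\label{sec:main}
In this section $n=2$. The outcome is $y\in\{0,1\}$, and a report $p_k\in[0,1]$ is the probability that $y=1$. Given positive numbers $\beta_0,\beta_1$ and nonzero weights $w_1,\dots,w_m$, write
\[\beta(p)=(1-p)\beta_0+p\beta_1,\qquad \hat p=\frac{\beta_1p}{\beta(p)},\qquad S_C=\sum_{k\in C}w_k\hat p_k,\qquad w_C=\sum_{k\in C}w_k,\]
and let $S=S_{[m]}$.

\begin{theorem}\label{thm:main}
Let $m\ge10$, and let $\Pi$ be regular and $4$-arbitrage-free. Then there are $\beta_0,\beta_1>0$, nonzero weights $w_k$, constants $c$ and $\gamma_{k,y}$, and a $C^3$ function $\Psi$ on the range of $S$ with $\Psi''>0$, such that
\begin{equation}\label{eq:form}
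\Pi_k(P;y)=\beta_y\Big[\Psi(S)+w_k\Psi'(S)(y-\hat p_k)+c\,y\sum_{i\ne k}w_i\hat p_i\Big]+\gamma_{k,y}.
\end{equation}
Conversely, every contract of the form \eqref{eq:form} is regular. Put
\begin{equation}\label{eq:L}
L_C(y)=(|C|-1)\big(\Psi'(S)+cy\big)+\Psi''(S)\,(w_Cy-S_C).
\end{equation}
A coalition $C$ has no arbitrage if $L_C(0)L_C(1)<0$ at every profile, and only if $L_C(0)L_C(1)\le0$ at every profile.
\end{theorem}

The numbers $\beta_y$ change the unit of money in each outcome, and $p\mapsto\hat p$ is the matching change of probabilities. The first two terms in the brackets are the scoring rule generated by the convex function $\Psi$, applied to the weighted sum of all reports. The third is a side bet whose size is set by the other experts. The contract \eqref{eq:nr} is the case
\[\beta_y=w_k=1,\qquad \Psi(S)=2S^2-\frac{\alpha S}{m-1},\qquad c=-4m+\frac{2\alpha}{m-1}.\]
Every choice of $\beta$, $w$ and $\Psi''$ occurs in an arbitrage-free contract. Indeed, if we replace $\Psi(S)$ by $\Psi(S)-cS/2$ and take $c$ large, then $L_C(0)<0<L_C(1)$ whenever $|C|\ge2$.

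The converse is a short computation, so we give it first.

\begin{proof}[Proof of the converse]
Differentiating \eqref{eq:form} gives
\begin{equation}\label{eq:curv}
\frac{\partial\Pi_k}{\partial p_k}=a_k\cdot(y-p_k),\qquad a_k=\frac{(\beta_0\beta_1w_k)^2\,\Psi''(S)}{\beta(p_k)^3}.
\end{equation}
Since $a_k$ is bounded away from zero, $\Pi$ is strongly proper. The total payment to $C$ is a constant plus
\[\beta_y\big[|C|\Psi(S)+\Psi'(S)(w_Cy-S_C)+cy(|C|S-S_C)\big].\]
With the other reports fixed, this is a function of $S_C$ alone, with derivative $\beta_yL_C(y)$. If $L_C(0)L_C(1)<0$ everywhere, the two totals are strictly monotone in opposite directions, so there is no arbitrage. If the product is positive somewhere, it is positive at an interior profile, and there a small change in $S_C$ is an arbitrage.
\end{proof}

For the forward direction, we show that the first derivatives of $\Pi$ have a rank-one structure, and that this structure integrates to \eqref{eq:form}. The difficulty is that the constraints at a single profile also allow some exceptional configurations. We exclude these near a corner of the cube where the experts disagree sharply, and then show that they cannot appear as we move away from that corner.

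\paragraph{First-order conditions} Let $V$ be the two-dimensional space of affine functions of a variable $b$. Represent expert $k$'s payments by their expectation under belief $b$:
\[f_k(P)=(1-b)\Pi_k(P;0)+b\,\Pi_k(P;1)\in V.\]
For $v\in V$ we write $v(p)$ for its value at $b=p$. Let $\partial_i=\partial/\partial p_i$ and
\[e_{ik}=\partial_if_k,\qquad e_{iC}=\sum_{k\in C}e_{ik}.\]
Properness gives $e_{kk}=a_k\cdot(b-p_k)$ for a $C^1$ function $a_k$ on $[0,1]^m$, and $\kappa$-strong properness gives $a_k\ge4\kappa$. In particular,
\begin{equation}\label{eq:mixed}
\partial_ke_{ik}=(\partial_ia_k)\,(b-p_k)\qquad(i\ne k).
\end{equation}

Let $\cK=\{v\in V:v(0)v(1)\le0\}$. This is a closed union of lines through the origin. If a linear combination of the vectors $e_{iC}$, $i\in C$, lay outside $\cK$ at an interior profile, then $C$ could raise both of its totals by a small move. Hence
\begin{equation}\label{eq:foc}
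\text{for $|C|\le4$, the vectors $e_{iC}$ $(i\in C)$ lie on a common line contained in $\cK$.}
\end{equation}

We say that a set $M$ of experts is \emph{aligned} on an open set of profiles if there are nowhere-zero real functions $u_i$ and $V$-valued functions $h_k,T$, all $C^1$, such that
\begin{equation}\label{eq:aligned}
e_{ik}=u_ih_k,\qquad e_{kk}=u_k(h_k+T)\qquad\text{for distinct }i,k\in M.
\end{equation}
Our first lemma solves these equations. A \emph{box} is a product of open intervals, which we call its sides.

\begin{lemma}\label{lem:integrate}
Suppose that $|M|\ge3$ and that $M$ is aligned on a box. Fix the reports outside $M$. Then there are nonzero constants $d_k$ and an element $\beta\in V$, with no zero on the sides indexed by $M$, such that
\begin{equation}\label{eq:ratio}
\frac{u_k}{u_l}=\frac{d_k\,\beta(p_l)^2}{d_l\,\beta(p_k)^2}\qquad(k,l\in M).
\end{equation}
Take any such $d,\beta$, and any $\nu_k\in V$ for which $q_k=\nu_k(p_k)/\beta(p_k)$ has derivative $q_k'=d_k/\beta(p_k)^2$. With $S=\sum_{k\in M}q_k$, there are $V$-valued $C^1$ functions $A_k,B$ and a nowhere-zero real function $\mu$ such that
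\begin{equation}\label{eq:local}
f_k=A_k(S)+q_kB(S),\qquad B'=-\mu\beta,\qquad A_k'=\mu\nu_k-B.
\end{equation}
Consequently, for distinct $i,j,k\in M$,
\begin{gather}
e_{ik}=q_i'\big(\mu(\nu_k-q_k\beta)-B\big),\qquad a_k=\frac{\mu\,d_k^2}{\beta(p_k)^3},\label{eq:first}\\
\frac{\partial_i\partial_jf_k}{q_i'q_j'}-\frac{\partial_i\partial_kf_k}{q_i'q_k'}=\mu\beta.\label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
Throughout, $i,j,k$ are distinct members of $M$, and $\rho_{ij}=u_i/u_j$.

\emph{Separating the variables.} Since $e_{kk}(p_k)=0$, equation \eqref{eq:aligned} gives
\begin{equation}\label{eq:value}
e_{ik}(p_k)=-u_iT(p_k).
\end{equation}
Apply $\partial_k$ to $e_{ik}=\rho_{ij}e_{jk}$ and evaluate at $b=p_k$. By \eqref{eq:mixed} and \eqref{eq:value},
\begin{equation}\label{eq:wronsk}
(\partial_k\rho_{ij})\,T(p_k)=0.
\end{equation}

We claim that $T(p_k)$ does not vanish on any open set. Suppose that it vanishes on a smaller box, on which we may take the reports in $M$ to be distinct. Then $e_{ik}(p_k)=0$ there. Differentiating in $p_k$ and using \eqref{eq:mixed} shows that $e_{ik}$ also has slope zero, so $e_{ik}=0$. Thus $a_k$ depends only on $p_k$, and $u_kT=a_k(b-p_k)$. It follows that $T(p_i)\ne0$, so by \eqref{eq:wronsk} the nowhere-zero function $\phi=\rho_{jk}a_k$ does not depend on $p_i$. By \eqref{eq:value}, the real function $U=f_i(P)(p_i)$ satisfies
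\[\partial_jU=-\phi\,(p_i-p_k),\qquad \partial_kU=-a_k\,(p_i-p_k).\]
Equality of mixed partials gives $(\partial_k\phi)(p_i-p_k)=\phi$. As this holds for an interval of values of $p_i$, we get $\phi=0$, a contradiction.

So $\partial_k\rho_{ij}=0$ on a dense set, and hence everywhere. Thus $\rho_{ij}$ depends only on $p_i$ and $p_j$. Freezing $p_k$ in $\rho_{ij}=\rho_{ik}/\rho_{jk}$ shows that $\rho_{ij}$ is a function of $p_i$ times a function of $p_j$. The same identity shows that the $p_k$-factors of $\rho_{ik}$ and $\rho_{jk}$ are proportional. After multiplying all $u_i$ by a common function, and dividing the $h_k$ and $T$ by it, we may therefore assume that $u_i$ depends only on $p_i$.

\emph{Integrating.} Let $q_i$ be any antiderivative of $u_i$, and let $S=\sum_{i\in M} q_i$. Use the $q_i$ as coordinates, with $D_i=\partial/\partial q_i$. In these coordinates the level sets of $S$ are convex. We have $(D_i-D_j)f_k=0$ and $T=(D_k-D_i)f_k$, so $(D_i-D_j)T=0$. Hence $T=B(S)$ for a $C^1$ function $B$. All partial derivatives of $f_k-q_kB(S)$ in these coordinates are equal, so this function has the form $A_k(S)$.

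\emph{Identifying the coordinates.} Put $N_k=A_k'+B$. Then
\[N_k(S)+q_kB'(S)=e_{kk}/u_k,\]
and the right side is nonzero with root $p_k$. With $S$ fixed, $p_k$ can vary over an open interval. Since the root moves, $N_k(S)$ and $B'(S)$ are linearly independent, and so
\[q_k=-\frac{N_k(S)(p_k)}{B'(S)(p_k)}\]
on that interval. Thus $q_k$ is locally, and hence globally, a nonconstant fractional-linear function of $p_k$. Such a function determines its numerator and denominator up to a common scalar. It follows that $B'(S)=-\mu(S)\beta$ for a single $\beta\in V$, that $q_k=\nu_k(p_k)/\beta(p_k)$ for some $\nu_k\in V$, and that $N_k=\mu\nu_k$. This proves \eqref{eq:ratio} and \eqref{eq:local}. The argument applies to every scaling of the $u_i$ by a common constant and to every choice of antiderivatives, so it covers all the choices in the statement.

Equation \eqref{eq:first} follows by differentiating \eqref{eq:local} and using $\nu_k-q_k\beta=d_k(b-p_k)/\beta(p_k)$. For \eqref{eq:second}, apply $D_i$ to $(D_j-D_k)f_k=-B(S)$.
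\end{proof}

\paragraph{Exceptional profiles} It remains to show that $[m]$ is aligned. We use three terms, each referring to a single profile.
\begin{itemize}
\item The profile is \emph{proportional} if for each pair $i\ne j$ there is $(\sigma,\tau)\ne(0,0)$ such that $\sigma e_{iC}=\tau e_{jC}$ for all $C\supseteq\{i,j\}$. The proportional profiles form a closed set.
\item Expert $k$ is \emph{exposed} if $e_{ik}\ne0$ for all $i\ne k$.
\item A set $M$ is \emph{flat} along a line $\ell\subset V$ through the origin if $e_{ik}\in\ell$ for all distinct $i,k\in M$.
\end{itemize}
The next lemma collects the linear-algebraic consequences of \eqref{eq:foc}. Its proof is in the appendix.

\begin{lemma}\label{lem:algebra}
Let $m\ge10$. For profiles in $(0,1)^m$ the following hold.
\begin{enumerate}
\item[(a)] At a non-proportional profile with distinct reports, some set of at least $m-4$ experts is flat along a line contained in $\cK$.
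\item[(b)] At a proportional profile with distinct reports, at most one expert is not exposed.
\item[(c)] If every profile in an open set is proportional and has at least four exposed experts, then $[m]$ is aligned on that set.
\item[(d)] If $|M|\ge3$ and $M$ is flat at every point of a nonempty open set of profiles with distinct reports, then $M$ is aligned on some box in that set.
\end{enumerate}
\end{lemma}

Together, the two lemmas place strong restrictions on what happens near a non-proportional profile.

\begin{lemma}\label{lem:exception}
Suppose that an open subset of $(0,1)^m$ contains a non-proportional profile. Then it contains a profile at which, for some set $M$ of at least $m-4$ experts and some $\pi\in[0,1]$:
\begin{enumerate}
\item[(i)] $a_k(p_k-\pi)^3$ has the same nonzero value for all $k\in M$;
\item[(ii)] $\partial_i\partial_kf_k=0$ and $\partial_i\partial_jf_k\in\cK$ for all distinct $i,j,k\in M$.
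\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a nonempty open subset of non-proportional profiles with distinct reports. For each $M$, being flat along some line in $\cK$ is a closed condition. By Lemma~\ref{lem:algebra}(a), finitely many of these closed sets cover our open set, so one of them has an interior point in it. By Lemma~\ref{lem:algebra}(d), the corresponding $M$ is both flat and aligned on a box.

Fix the reports outside $M$ and apply Lemma~\ref{lem:integrate}. The vectors $h_k=\mu(\nu_k-q_k\beta)-B$, for $k\in M$, are pairwise parallel. We can vary $q_k$ while fixing $S$ and $q_l$. This fixes $h_l$ and adds a nonzero multiple of $\beta$ to $h_k$. Hence every $h_l$ lies in $\RR\beta$.

The $h_l$ are not all zero, since otherwise \eqref{eq:foc} would make $b-p_k$ parallel to $b-p_l$. So $\RR\beta$ is the line along which $M$ is flat. This line lies in $\cK$, so $\beta$ is a multiple of $b-\pi$ for some $\pi\in[0,1]$.

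Since $h_k-h_l\in\RR\beta$, we have $\nu_k-\nu_l\in\RR\beta$ and therefore $d_k=d_l$. Now \eqref{eq:first} gives (i). The vector $e_{ik}$ stays in the fixed line $\RR\beta$, so $\partial_je_{ik}$ and $\partial_ke_{ik}$ lie in that line too. The latter is also a multiple of $b-p_k$ by \eqref{eq:mixed}, and $\beta(p_k)\ne0$, so it is zero. This gives (ii).
\end{proof}

\begin{proof}[Proof of the forward direction of Theorem~\ref{thm:main}]
\emph{Step 1: alignment near a corner.} The ratios $a_i/a_k$ are bounded on $[0,1]^m$, say by $\Lambda$. Choose $\epsilon\in(0,1/3)$ with $((1-2\epsilon)/\epsilon)^3>\Lambda$, and let
\[R=\{P:0<p_1<\dots<p_5<\epsilon,\quad 1-\epsilon<p_6<\dots<p_m<1\}.\]
Suppose that $R$ contains a non-proportional profile. The set $M$ in Lemma~\ref{lem:exception} omits at most four experts, so it contains some $i\le5$ and some $k\ge6$. By (i), the numbers $p_i-\pi$ and $p_k-\pi$ have the same sign. As $\pi\in[0,1]$, one of them has absolute value below $\epsilon$ and the other has absolute value above $1-2\epsilon$. This contradicts (i) and the choice of $\epsilon$. So every profile in $R$ is proportional, and $[m]$ is aligned on $R$ by Lemma~\ref{lem:algebra}(b,c).

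\emph{Step 2: the function $\beta$ is positive.} Let $\Omega$ be the set of profiles in $(0,1)^m$ with no three equal reports. It is open, dense and connected, because we have removed finitely many subspaces of codimension two. Consider the open set of points of $\Omega$ near which $[m]$ is aligned, and let $W$ be its connected component containing $R$.

Whenever \eqref{eq:aligned} holds at a point of $\Omega$, at most two of the $h_k$ vanish: if $h_k=0$, then $T$ is nonzero with root $p_k$. Hence the ratios $u_k/u_l$ are determined by $\Pi$ on $W$. They are locally of the form \eqref{eq:ratio}, and this formula determines $\beta$ and $d$ up to scalars. Since $W$ is connected, a single choice of $\beta$ and $d$ works throughout $W$. By \eqref{eq:first},
\[\frac{a_1}{a_m}=\frac{d_1^2}{d_m^2}\left(\frac{\beta(p_m)}{\beta(p_1)}\right)^3\quad\text{on }R.\]
The left side stays in $[1/\Lambda,\Lambda]$ as $p_1\to0$ and $p_m\to1$. So $\beta(0)$ and $\beta(1)$ are nonzero and have the same sign. We take them to be positive. In particular, $\beta\notin\cK$.

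\emph{Step 3: alignment everywhere.} Let $P\in\Omega$ be a limit of points of $W$. The functions $u_k=q_k'=d_k/\beta(p_k)^2$ are now continuous and nonzero on the whole cube. By continuity, \eqref{eq:aligned} holds at $P$ with these $u_k$. Likewise \eqref{eq:second} holds at $P$, with $\mu=a_k\beta(p_k)^3/d_k^2>0$. The first fact shows that at least $m-2$ experts are exposed at $P$, and hence near $P$.

Suppose that $P$ is a limit of non-proportional profiles. Apply Lemma~\ref{lem:exception}(ii) in shrinking neighborhoods of $P$ and pass to a subsequence. We obtain distinct $i,j,k$ with $\partial_i\partial_kf_k=0$ and $\partial_i\partial_jf_k\in\cK$ at $P$. Then \eqref{eq:second} gives $\beta\in\cK$, contradicting Step 2.

So all profiles near $P$ are proportional, and Lemma~\ref{lem:algebra}(c) shows that $P\in W$. Thus $W$ is both open and closed in $\Omega$, and $W=\Omega$. By density, $[m]$ is aligned on all of $(0,1)^m$, with the same functions $u_k$.

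\emph{Step 4: the formula.} Put $\beta_y=\beta(y)$ and $w_k=d_k/(\beta_0\beta_1)$. Apply Lemma~\ref{lem:integrate} on $(0,1)^m$ with $\nu_k=w_k\beta_1b$, so that $q_k=w_k\hat p_k$. The elements $\beta$ and $\beta_1b$ form a basis of $V$. Since $B'=-\mu\beta$, we can write $B=-\Psi'\beta-c\beta_1b$ with $c$ constant and $\Psi''=\mu$. Integrating $A_k'=\mu\nu_k-B$ gives
\[f_k=\Psi(S)\beta+\Psi'(S)(\nu_k-q_k\beta)+c(S-q_k)\beta_1b+\gamma_k\]
for a constant $\gamma_k\in V$. Evaluating at $b=y$ yields \eqref{eq:form}. Finally, $\mu=a_k\beta(p_k)^3/d_k^2$ extends to a positive $C^1$ function on the closed range of $S$. So $\Psi$ is $C^3$ with $\Psi''>0$, and \eqref{eq:form} extends to $[0,1]^m$.
\end{proof}

\section{The Price of Arbitrage-Freeness}\label{sec:price}
We return to the four features discussed in the introduction. Until Corollary~\ref{cor:general}, let $n=2$ and $m\ge10$, and let $\Pi$ be regular, $\kappa$-strongly proper and $4$-arbitrage-free. Write $\Pi$ in the form \eqref{eq:form}. By absorbing a constant into $\Psi$ and $c$, we may assume that $\beta_0\beta_1=1$. Fix an outcome $y$ with $\beta_y\ge1$, and let $w=\min_k|w_k|$. If an expert of weight $\pm w$ reports $y$, then \eqref{eq:curv} and $a_k\ge4\kappa$ give
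\begin{equation}\label{eq:convex}
\Psi''(S)\ge4\kappa\beta_y^3/w^2.
\end{equation}

\begin{theorem}\label{thm:cost}
For every expert $k$,
\[\max_P\Pi_k(P;y)-\min_P\Pi_k(P;y)\ \ge\ 2\kappa\big((m-2)^2+1\big).\]
If all payments are nonnegative, then at some profile the principal pays at least $\kappa m(m-2)^2/8$ in total.
\end{theorem}

For comparison, the contract \eqref{eq:nr} has $\kappa=1$, and its payments lie in an interval of length $2((m-1)^2+1)+|\alpha|$, where $\alpha<0$ may be arbitrarily close to zero. It is therefore optimal up to replacing $m$ by $m-1$. Without collusion, the same incentives can be had with nonnegative payments totaling at most $2\kappa m$.

\begin{proof}
Choose $j\ne k$ so that $C=\{j,k\}$ contains an expert of weight $\pm w$, and let both members report $y$. As the other reports vary, $S$ sweeps out an interval $J$ of length at least $(m-2)w$. Put $G(S)=\Psi(S)+cyS$. At these profiles,
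\[\Pi_k(P;y)=\beta_yG(S)+\text{constant},\qquad L_C(y)=G'(S),\qquad G''\ge4\kappa/w^2.\]

We claim that $G$ is monotone on $J$. Otherwise $L_C(y)$ changes sign at an interior point $S_0$ of $J$. Since $L_C(0)L_C(1)\le0$ on both sides of $S_0$, both factors vanish at $S_0$. Now change $j$'s report slightly, and adjust the reports outside $C$ to keep $S=S_0$. By \eqref{eq:L}, both factors become the same nonzero number, so $C$ has an arbitrage. This proves the claim.

Let $S_*$ be the endpoint of $J$ that minimizes $G$. Monotonicity and the bound on $G''$ give
\begin{equation}\label{eq:growth}
G(S)-G(S_*)\ge2\kappa(S-S_*)^2/w^2\qquad(S\in J).
\end{equation}
So $k$'s payment varies by at least $2\kappa(m-2)^2$ over these profiles. Starting from the minimizing profile, let $k$ report $1-y$ instead of $y$. Strong properness, applied to the belief $y$, shows that her payment in outcome $y$ falls by at least a further $2\kappa$. This proves the first bound.

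For the second, draw the reports independently and uniformly from $\{0,1\}$. With probability $1/4$ both $j$ and $k$ report $y$, and then the conditional mean of $S$ is the midpoint of $J$. By nonnegativity, \eqref{eq:growth} and Jensen's inequality, $\mathbb E[\Pi_k(P;y)]\ge\kappa(m-2)^2/8$. Now sum over $k$.
\end{proof}

Next, the experts cannot finance these payments among themselves.

\begin{cor}\label{cor:budget}
The total payment in outcome $0$ is not constant, so $\Pi$ is not budget-balanced. Moreover, if $\Pi$ is arbitrage-free, it cannot both give every truthful expert a nonnegative expected payment and always have a nonpositive total payment.
\end{cor}
\begin{proof}
A constant total would give $0=L_{[m]}(0)=(m-1)\Psi'(S)-S\Psi''(S)$ for all $S$. Differentiating at $S=0$ gives $(m-2)\Psi''(0)=0$, which is false.

Suppose that both conditions in the second statement hold. When everyone reports $1/2$, the total is nonpositive in both outcomes and has nonnegative expectation, so it is zero in both. If any other profile had a negative total in some outcome, moving from it to this profile would be an arbitrage for $[m]$. So the total is always zero, contradicting the first statement.
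\end{proof}

The use of Brier's rule in \eqref{eq:nr} is also forced.

\begin{cor}\label{cor:brier}
Suppose that some expert is paid a fixed scoring rule $s$ plus a term that does not depend on her report. Then for each outcome $x\in\{0,1\}$,
\[s(p;x)=\gamma_x-\theta\beta_x(x-\hat p)^2,\]
for constants $\theta>0$ and $\gamma_0,\gamma_1$. If $s$ is outcome-symmetric, it is a positive affine transformation of Brier's rule. If $\Pi$ is anonymous and outcome-symmetric, then $\Pi$ is a positive affine transformation of \eqref{eq:nr} for some real $\alpha$.
\end{cor}
\begin{proof}
For this expert $a_k$ depends only on $p_k$, so \eqref{eq:curv} shows that $\Psi''$ is constant. Integrating \eqref{eq:curv} gives the formula for $s$. Outcome symmetry of either $s$ or $\Pi$ gives $a_k(p)=a_k(1-p)$, and so $\beta_0=\beta_1=1$.

If $\Pi$ is also anonymous, then $e_{il}=e_{jl}$ whenever $p_i=p_j$ and $l\notin\{i,j\}$. Choosing such a profile in $\Omega$ and an $l$ with $h_l\ne0$ gives $w_i=w_j$. After rescaling, we may assume that all weights are $1$ and $\Psi''=4$. In each outcome, $\Pi_k$ then differs from \eqref{eq:nr} with $\alpha=0$ by an affine function of the average probability that the others assign to that outcome. By the two symmetries, this affine function is the same for both outcomes and all experts.
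\end{proof}

When experts are scored separately, those with a common belief gain nothing in expectation by colluding. Neyman and Roughgarden \cite[\S5]{nr} observed that their contract loses this property. We show that every regular solution loses it, and that the gain available to a single pair grows linearly with $m$.

\begin{cor}\label{cor:expected}
There are two experts, a belief $p$ that they share, and reports of the others, such that a misreport by one of the two raises their expected total payment by at least $\kappa(m-4)/3$.
\end{cor}
\begin{proof}
Let $|w_k|=w$, let $j\ne k$, and choose $p$ with $\hat p=1/2$. Note that $\beta(p)\ge1/\beta_y$. Let both experts report $p$, and let $J$ be the interval swept out by $S$ as the other reports vary. Each $S\in J$ is also attained with $p_k=y$, because $j$ can offset the change. Hence \eqref{eq:convex} holds on $J$.

Put $g(S)=\Psi'(S)+c/2$. Expert $k$ can change $S$ by any $\delta$ with $|\delta|\le w/2$. By \eqref{eq:L}, the pair's expected total then changes by
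\[\beta(p)\int_0^\delta\big(g(S+t)-t\,g'(S+t)\big)\,dt=\beta(p)\left[2\int_0^\delta g(S+t)\,dt-\delta\,g(S+\delta)\right].\]
Assume that $g\ge0$ at the midpoint of $J$; the other case is symmetric, with $\delta<0$. Let $S^*$ be the right endpoint of $J$. Since $J$ has length at least $(m-2)w$, we have $w\,g(S^*-w)\ge2\kappa\beta_y^3(m-4)$.

Choose $S\in[S^*-w,S^*]$ to maximize $(S^*-S)g(S)$, and set $\delta=(S^*-S)/4$. Maximality gives $g(S+\delta)\le\frac43g(S)$. Since $g$ is increasing, the gain is at least
\[\beta(p)\cdot\tfrac23\,\delta\,g(S)=\tfrac16\,\beta(p)(S^*-S)g(S)\ge\kappa(m-4)/3.\qedhere\]
\end{proof}

Finally, adding outcomes does not help a contract that treats them symmetrically.

\begin{cor}\label{cor:general}
Let $n\ge2$ and $m\ge10$, and let $\Pi$ be regular, $\kappa$-strongly proper, outcome-symmetric and $4$-arbitrage-free. Then the conclusions of Theorem~\ref{thm:cost} and Corollaries~\ref{cor:budget} and~\ref{cor:expected} hold, for a suitable outcome, with $\kappa$ replaced by $\kappa n/(2(n-1))$.
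\end{cor}
\begin{proof}
Restrict all reports to the segment $(p,\frac{1-p}{n-1},\dots,\frac{1-p}{n-1})$. By symmetry, each expert is paid the same amount in outcomes $2,\dots,n$. We thus obtain a regular contract for a binary event, and any arbitrage in it is an arbitrage in $\Pi$. Squared distances along the segment are $n/(2(n-1))$ times the corresponding squared distances in $\Delta_2$, which gives the stated constant.
\end{proof}

In particular, for every $n$, the payment range of \eqref{eq:nr} with $\alpha$ near zero is within a factor $2+o(1)$ of the best possible among regular outcome-symmetric contracts.

\section{Future Directions}
Our results leave three gaps. First, Proposition~\ref{prop:small} shows that the coalition size in Theorem~\ref{thm:main} is sharp and that the theorem fails for $m\le3$. We do not know what happens for $4\le m\le9$.

Second, for $n>2$ we have lower bounds but no characterization. Proposition~\ref{prop:small} suggests where rigidity might begin.

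\begin{question}
Fix $n\ge3$ and let $m$ be large. Does every regular, $\kappa$-strongly proper, $(n+2)$-arbitrage-free contract have a payment range of $\Omega(\kappa m^2)$, even without outcome symmetry?
\end{question}

Third, our proof relies on regularity. Corollary~\ref{cor:expected} rules out regular solutions to the expected arbitrage question of \cite{nr} for a binary event and $m\ge10$, but it does not settle that question for arbitrary contracts. The same gap arises for the cost.

\begin{question}
For a binary event, is there an arbitrage-free, $1$-strongly proper contract, necessarily not regular, whose payments lie in an interval of length $o(m^2)$?
\end{question}

\begin{thebibliography}{CDPV14}
\bibitem[Bri50]{brier} G. W. Brier. Verification of forecasts expressed in terms of probability. \emph{Monthly Weather Review} 78, 1950.
\bibitem[CDPV14]{cdpv} Y. Chen, N. R. Devanur, D. M. Pennock and J. W. Vaughan. Removing arbitrage from wagering mechanisms. \emph{EC}, 2014.
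\bibitem[CS11]{cs} S. Chun and R. D. Shachter. Strictly proper mechanisms with cooperating players. \emph{UAI}, 2011. arXiv:1202.3710.
\bibitem[Edw24]{edwards} J. Edwards. Strictly proper scoring mechanisms without expected arbitrage. arXiv:2409.07046, 2024.
\bibitem[FPPW20]{fppw} R. Freeman, D. M. Pennock, D. Peters and B. Waggoner. Preventing arbitrage from collusion when eliciting probabilities. \emph{AAAI}, 2020.
\bibitem[Fre85]{french} S. French. Group consensus probability distributions: a critical survey. \emph{Bayesian Statistics 2}, 1985.
\bibitem[GL79]{gl} J. Green and J.-J. Laffont. On coalition incentive compatibility. \emph{Review of Economic Studies} 46, 1979.
\bibitem[KG04]{kg} D. M. Kilgour and Y. Gerchak. Elicitation of probabilities using competitive scoring rules. \emph{Decision Analysis} 1, 2004.
\bibitem[Lam+08]{lambert} N. Lambert, J. Langford, J. Wortman, Y. Chen, D. Reeves, Y. Shoham and D. M. Pennock. Self-financed wagering mechanisms for forecasting. \emph{EC}, 2008.
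\bibitem[LM80]{lm} J.-J. Laffont and E. Maskin. A differential approach to dominant strategy mechanisms. \emph{Econometrica} 48, 1980.
\bibitem[NR21]{nr} E. Neyman and T. Roughgarden. Strictly proper contract functions can be arbitrage-free. arXiv:2109.01308, 2021. Also in \emph{AAAI}, 2022.
\bibitem[Sav71]{savage} L. J. Savage. Elicitation of personal probabilities and expectations. \emph{Journal of the American Statistical Association} 66, 1971.
\bibitem[Sch00]{schummer} J. Schummer. Manipulation through bribes. \emph{Journal of Economic Theory} 91, 2000.
\end{thebibliography}

\appendix
\section{Details Omitted from Section~\ref{sec:main}}
We prove Lemma~\ref{lem:algebra}. For $v,x\in V$, let $\omega(v,x)=v(0)x(1)-v(1)x(0)$. This vanishes exactly when $v$ and $x$ are parallel. On the four-dimensional space $V\times V$, consider the nondegenerate quadratic form $Q(v,x)=\omega(v,x)$, with associated bilinear form
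\[\langle(v,x),(\tilde v,\tilde x)\rangle=\omega(v,\tilde x)+\omega(\tilde v,x).\]
Call $z$ \emph{null} if $Q(z)=0$. A nonzero null vector has the form $(sv,tv)$. We call $\RR v$ its \emph{line} and $[s:t]$ its \emph{ratio}. Since
\[\langle(sv,tv),(\tilde s\tilde v,\tilde t\tilde v)\rangle=(s\tilde t-\tilde st)\,\omega(v,\tilde v),\]
two nonzero null vectors are orthogonal exactly when they share a line or a ratio. It follows that pairwise orthogonal nonzero null vectors either all share a line or all share a ratio. (If two of them have different lines, then they share a ratio, and any third differs in line from one of the two.)

For a pair of experts $i,j$, define
\[z_0=(e_{ii}+e_{ij},\ e_{ji}+e_{jj}),\qquad z_k=(e_{ik},e_{jk})\quad(k\in[m]\setminus\{i,j\}).\]
By \eqref{eq:foc}, the vectors $z_0$, $z_0+z_k$ and $z_0+z_k+z_l$ are null for $k\ne l$, and their components lie in $\cK$. Expanding $Q$ gives
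\begin{equation}\label{eq:orth}
\langle z_0,z_k\rangle=-Q(z_k),\qquad\langle z_k,z_l\rangle=0\quad(k\ne l).
\end{equation}

We record three facts that hold at a profile with distinct reports. At such a profile the vectors $e_{kk}$ are nonzero and pairwise nonparallel.

\medskip\noindent\textbf{Fact 1.} \emph{For $k\ne l$, the vectors $e_{kl}$ and $e_{lk}$ are not both zero.}

Otherwise \eqref{eq:foc} for $\{k,l\}$ would make $e_{kk}$ and $e_{ll}$ parallel.

\medskip\noindent\textbf{Fact 2.} \emph{For each pair $i,j$, at most one expert $k\notin\{i,j\}$ has $z_k=0$.}

Suppose that $z_k=z_l=0$. For both $C=\{i,k\}$ and $C=\{i,k,l\}$ we have $e_{iC}=e_{ii}$, so $e_{kC}\in\RR e_{ii}$. Subtracting gives $e_{kl}\in\RR e_{ii}$. Similarly $e_{kl}\in\RR e_{jj}$, so $e_{kl}=0$. By symmetry $e_{lk}=0$, contradicting Fact 1.

\medskip\noindent\textbf{Fact 3.} \emph{Suppose that $i\notin M$, that $v\ne0$, and that $e_{ik}=t_kv$ for all $k\in M$, with at least four $t_k$ nonzero. Then $M$ is flat along $\RR v$.}

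Fix $k\in M$, and put $x_l=\omega(v,e_{kl})$ for $l\in M\setminus\{k\}$. Equation \eqref{eq:orth} for the pair $i,k$ gives $t_lx_{l'}+t_{l'}x_l=0$ for $l\ne l'$. Choose three indices in $M\setminus\{k\}$ with $t_l\ne0$. The three numbers $x_l/t_l$ have pairwise sums zero, so they all vanish. The same equations then show that every $x_l$ vanishes, which means that $e_{kl}\in\RR v$.

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
\textbf{(a)} Choose a pair $i,j$ for which proportionality fails. Let $M$ be the set of experts $k\notin\{i,j\}$ for which $z_k$ is null, and let $r$ be the number for which it is not.

By \eqref{eq:orth}, the $r$ non-null vectors are mutually orthogonal, so they span a nondegenerate subspace of dimension $r\le4$. Its orthogonal complement is nondegenerate of dimension $4-r$. The vectors $z_k$ with $k\in M$ span a subspace of this complement on which the bilinear form vanishes, so their span has dimension at most $(4-r)/2$. Since $|M|=m-2-r\ge4$, Fact 2 shows that this span is nonzero. Hence $r\le2$ and $|M|\ge m-4\ge6$.

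\emph{Case 1: $r\ge1$.} The vectors $z_k$ with $k\in M$ are multiples of a single nonzero null vector $z$, and at least five of them are nonzero. By Fact 3, applied to $i$ or to $j$, the set $M$ is flat along the line $\ell$ of $z$. Choose $l$ with $Q(z_l)\ne0$. By \eqref{eq:orth}, the null vectors $z_0$ and $z_0+z_l$ are orthogonal to $z$ but not to each other. So they are nonzero and have different ratios. One of them differs in ratio from $z$ and therefore has line $\ell$. Its components lie in $\cK$, so $\ell\subset\cK$.

\emph{Case 2: $r=0$.} Now $z_0$ and all the $z_k$ are null and pairwise orthogonal. The nonzero ones do not all share a ratio, because proportionality fails for $i,j$. So they share a line $\ell$. At least seven of the $z_k$ with $k\in M$ are nonzero, so at least four have a nonzero first component or at least four have a nonzero second component. By Fact 3, $M$ is flat along $\ell$. If $z_k\ne0$, then one of $z_0$ and $z_0+z_k$ is nonzero, with components in $\ell\cap\cK$. Hence $\ell\subset\cK$.

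\textbf{(b)} The relation for a pair $i,j$ implies $\sigma e_{ik}=\tau e_{jk}$ for all $k\notin\{i,j\}$. We first show that $\sigma$ and $\tau$ are both nonzero. Suppose, say, that $\tau=0$. Then $e_{ij}=-e_{ii}\ne0$, and $e_{ik}=0$ for all $k\notin\{i,j\}$. Take a third expert $l$, with relation $\sigma'e_{ik}=\tau'e_{lk}$ for $k\notin\{i,l\}$. Setting $k=j$ shows that $\tau'\ne0$. Then $e_{ik}=e_{lk}=0$ for all $k\notin\{i,j,l\}$, contradicting Fact 2 for the pair $i,l$.

It follows that an expert $k$ who is not exposed has $e_{ik}=0$ for every $i\ne k$. By Fact 1, there is at most one such expert.

\textbf{(c)} For each pair $i,j$ there is an exposed expert $k\notin\{i,j\}$. Hence there is a unique nonzero $\rho_{ij}$ with $e_{iC}=\rho_{ij}e_{jC}$ for all $C\supseteq\{i,j\}$. It is $C^1$, because locally it is the ratio of the nonzero $C^1$ vectors $e_{ik}$ and $e_{jk}$. An exposed expert outside $\{i,j,l\}$ shows that $\rho_{ij}\rho_{jl}=\rho_{il}$. Set $u_1=1$ and $u_i=\rho_{i1}$. Then
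\begin{equation}\label{eq:common}
e_{iC}/u_i=e_{jC}/u_j\qquad\text{whenever }i,j\in C\text{ and }|C|\le3.
\end{equation}
Subtracting the instances $C=\{i,j,k\}$ and $C=\{i,j\}$ shows that $h_k=e_{ik}/u_i$ does not depend on the choice of $i\ne k$. The instance $C=\{i,j\}$ then shows that $T=e_{ii}/u_i-h_i$ does not depend on $i$. This is \eqref{eq:aligned}.

\textbf{(d)} By Fact 1, some $v=e_{kl}$ with distinct $k,l\in M$ is nonzero on a box in the given set. On this box $M$ is flat along $\RR v$. Put $u_i=\omega(v,e_{ii})$, so that $\omega(v,e_{iC})=u_i$ whenever $i\in C\subseteq M$.

Suppose that $u_i=0$ at some point. Any two other members $j,j'$ of $M$ then have $u_j,u_{j'}\ne0$. For each of the coalitions $C=\{i,j\}$, $\{i,j'\}$ and $\{i,j,j'\}$, the vector $e_{iC}$ lies in $\RR v$, and by \eqref{eq:foc} it is parallel to a vector outside $\RR v$. So all three vanish, and
\[e_{ii}=e_{i\{i,j\}}+e_{i\{i,j'\}}-e_{i\{i,j,j'\}}=0,\]
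a contradiction. Thus the $u_i$ are nowhere zero. Now \eqref{eq:foc} gives \eqref{eq:common} for $C\subseteq M$, and we conclude as in (c).
\end{proof}
\end{document}
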